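\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\const{\operatorname{const.}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\R{\mathbb{R}}
\newcommand\Hn{\mathbb{H}^n}

\title[Dispersive estimates via Cauchy's formula]
{Dispersive estimates on real hyperbolic spaces\\
via Cauchy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the dispersive and Strichartz estimates
of Anker and Pierfelice for the Schr\"odinger equation on real hyperbolic spaces,
in all dimensions and for the full range of indices.
The Schr\"odinger kernel is written as a Cauchy integral in the variable $\cosh r$.
Its pointwise bound follows by taking absolute values along the contour,
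whatever the parity of the dimension.
Two applications of Young's inequality
then take the place of the Kunze--Stein phenomenon.
\end{abstract}

\maketitle

\section{Introduction}

On $\R^n$, the kernel of the Schr\"odinger group $e^{it\Delta}$
has constant modulus $(4\pi|t|)^{-n/2}$.
The dispersive estimate from $L^1$ to $L^\infty$ can be read off from this fact.
By the theorem of Keel \& Tao \cite{KT}, it implies the Strichartz estimates
for all pairs $(p,q)\in[2,\infty]\times[2,\infty)$
on the line $\frac2p+\frac nq=\frac n2$.

Negative curvature improves these estimates,
but the kernel becomes harder to analyze.
Consider, on the real hyperbolic space $\Hn$ of dimension $n\ge2$,
the Cauchy problem
\begin{equation}\label{LS}
\begin{cases}
\;i\,\partial_tu(t,x)+\Delta_xu(t,x)=F(t,x)\,,\\
\;u(0,x)=f(x)\,.
\end{cases}
\end{equation}
Improved estimates for radial solutions were found by Banica \cite{Ba},
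Pierfelice \cite{P} and Banica, Carles \& Staffilani \cite{BCS}.
For arbitrary solutions, Anker \& Pierfelice \cite[Theorems 3.4 \& 3.6]{AP}
established the following two results,
on which they built their well--posedness and scattering theory for NLS.

\begin{quote}
\textbf{Dispersive estimate.}
\textit{For all $q,\tilde q\in(2,\infty]$,
the norm of $e^{it\Delta}$ from $L^{\tilde q'}(\Hn)$ to $L^q(\Hn)$ is
$\mathrm{O}\bigl(|t|^{-n\max\{\frac12-\frac1q,\frac12-\frac1{\tilde q}\}}\bigr)$
for $0<|t|<1$, and $\mathrm{O}\bigl(|t|^{-\frac32}\bigr)$ for $|t|\ge1$.}
\end{quote}

\noindent
Call $(p,q)$ \emph{admissible} if $(p,q)=(\infty,2)$ or if
\begin{equation}\label{triangle}\textstyle
2\le p<\infty\,,\qquad2<q<\infty\,,\qquad\frac2p+\frac nq\ge\frac n2\,.
\end{equation}

\begin{quote}
\textbf{Strichartz estimate.}
\textit{For any two admissible pairs $(p,q)$ and $(\tilde p,\tilde q)$,
the solution to \eqref{LS} satisfies, globally in time,}
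\begin{equation*}
\|u\|_{L_t^pL_x^q}\le C\,\bigl\{\|f\|_{L^2}+\|F\|_{L_t^{\tilde p'}L_x^{\tilde q'}}\bigr\}\,.
\end{equation*}
\end{quote}

The proof in \cite{AP} has two substantial steps.
The first is a pointwise bound for the kernel,
which is a derivative of order $\frac{n-1}2$ of a complex Gaussian.
This derivative is expanded into a sum.
In even dimensions the leading term is a singular oscillatory integral,
which is cut into three pieces, two of them being integrated by parts.
The second step combines Lorentz norm bounds for the kernel
with a sharp form of the Kunze--Stein phenomenon \cite{Co,I}.

Several other arguments are available.
Ionescu \& Staffilani \cite{IS} independently estimated the kernel
by means of expansions of spherical functions and a dyadic decomposition in frequency,
with decay $|t|^{-1}$ in large time.
Anker, Pierfelice \& Vallarino \cite{APV} extended the first step above to Damek--Ricci spaces.
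In the second step they use, as do the authors of \cite{IS},
a convolution inequality involving the ground spherical function.
Borthwick \& Marzuola \cite{BM} obtained a kernel bound in large time
from an integral formula for Legendre functions.
Symmetric spaces of any rank are treated in \cite{AMPVZ},
by stationary phase and a Hadamard parametrix.

Our purpose is to prove both estimates by more elementary means.
The main observation is that the phase $r^2$
is a holomorphic function of $\cosh r$ in a half--plane,
where its derivative is easy to bound.
Hence a derivative of the Gaussian, of integer or half--integer order,
is a Cauchy integral over a circle and a real half--line traversed twice.
On the half--line the Gaussian has modulus one,
and we choose the circle so small that the phase varies by at most $\frac12$.
Taking absolute values gives the kernel bound of \cite{AP} with no loss
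(Proposition \ref{kernel}).
No derivative has to be expanded and no oscillatory integral has to be estimated.
For the second step, we apply Young's inequality along horospheres and then across them.
This covers all pairs $(q,\tilde q)$ at once (Lemma \ref{Young})
and needs neither Lorentz spaces nor spherical functions.

Apart from textbook analysis, we rely on two results, both stated in Section~2:
the classical formula for the heat kernel and,
for the Strichartz estimate only, the abstract theorem of Keel \& Tao.
The proof in \cite{AP} relies on them too.

The individual devices have a long history.
Loop integrals for fractional derivatives are classical \cite{SKM}.
Contour formulae for the hyperbolic heat kernel, valid in all dimensions,
appear in Gruet \cite{Gr} and Ould Moustapha \cite{OM}.
Integrating first over horospheres is the idea behind
the majorization principle of Herz \cite{He,Co},
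and it is also the first step in Ionescu's proof \cite{I}.
Summing local Strichartz estimates over unit time intervals is standard.
What we have not seen elsewhere is the derivation of the kernel bound
from a Cauchy estimate.

\section{Real hyperbolic spaces}

Set $\rho=\frac{n-1}2$.
We use horospherical coordinates $x=(v,a)\in\R^{n-1}\times\R$,
where $(v,e^a)$ is the corresponding point of the upper half--space.
The volume element is $dx=e^{-2\rho a}\,dv\,da$,
and the distance between $x=(v,a)$ and $x'=(v',a')$ is given by
\begin{equation}\label{distance}\textstyle
\cosh d(x,x')=\cosh(a-a')+\frac12\,e^{-a-a'}|v-v'|^2\,.
\end{equation}

Define $\psi$ on $[1,\infty)$ by $\psi(\cosh r)=r^2$.
Let $D=-\frac d{d\zeta}$ and, for integers $m\ge1$,
\begin{equation*}
D^{m-\frac12}g(\zeta)=\frac1{\sqrt\pi}\int_0^\infty(D^mg)(\zeta+w)\,w^{-\frac12}\,dw\,.
\end{equation*}
For $\tau>0$, the heat operator $e^{\tau\Delta}$ has the integral kernel $h_\tau(d(x,x'))$, where
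\begin{equation}\label{heat}
h_\tau(r)=\const\,\tau^{-\frac12}\,e^{-\rho^2\tau}\,
\bigl(D^\rho e^{-\psi/4\tau}\bigr)(\cosh r)
\end{equation}
(see \cite{DM}, \cite{GN} or \cite{ADY}).
Here and below, $\const$ stands for a nonzero constant depending only on $n$.

We shall also use the following part of \cite[Theorem 1.2]{KT}.

\begin{theorem}[Keel \& Tao]\label{KeelTao}
Let $U(t)$, $t\in\R$, be uniformly bounded operators on the $L^2$ space of a measure space,
such that $\|U(t)U(s)^*\|_{L^1\to L^\infty}\le C\,|t-s|^{-n/2}$ for $t\ne s$.
Then
\begin{equation*}
F\longmapsto\int_{s<t}U(t)\,U(s)^*F(s)\,ds
\end{equation*}
is bounded from $L_t^{\tilde p'}L_x^{\tilde q'}$ to $L_t^pL_x^q$
whenever $(p,q),(\tilde p,\tilde q)\in[2,\infty]\times[2,\infty)$ satisfy
$\frac2p+\frac nq=\frac2{\tilde p}+\frac n{\tilde q}=\frac n2$.
\end{theorem}

\section{Dispersive and Strichartz estimates on $\Hn$}

We begin with the phase. For $r\ge0$ and $w\ge0$, set
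\begin{equation*}
\Phi_r(w)=\psi\bigl((1+w)\cosh r\bigr)-r^2\ge0\,.
\end{equation*}

\begin{lemma}\label{phase}
The function $\Phi_r$ extends holomorphically to the half--plane $\Re w>-1$, and
\begin{align}
|\Phi_r(w)|&\le4\,(1+r)\,|w|&&\text{if \ }\Re w\ge-\tfrac12\,,\label{phase1}\\
\Phi_r(w)&\le2\,(1+r)\log^2(2+2w)&&\text{if \ }w\in[\tfrac12,\infty)\,.\label{phase2}
\end{align}
\end{lemma}

\begin{proof}
If $\zeta=\cosh r$, then $1+2\zeta y+y^2=(y+e^r)(y+e^{-r})$, so that
\begin{equation*}
\psi'(\zeta)=\frac{2\,r}{\sinh r}=\int_0^\infty\frac{2\,dy}{1+2\zeta y+y^2}\,.
\end{equation*}
This integral extends $\psi'$, hence $\psi$, holomorphically to $\Re\zeta>0$.
When $\Re\zeta\ge\frac12\cosh r$, the real part of the denominator
is at least $\frac12(1+2y\cosh r+y^2)$,
and thus $|\psi'(\zeta)|\le2\,\psi'(\cosh r)$.
It follows that $|\Phi_r'(w)|\le4\,r\coth r\le4\,(1+r)$ for $\Re w\ge-\frac12$.
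As $\Phi_r(0)=0$, this proves \eqref{phase1}.

For $w\ge\frac12$, set $\ell=\log(2+2w)>1$.
Then $(1+w)\cosh r\le\frac12e^{r+\ell}\le\cosh(r+\ell)$,
hence $\Phi_r(w)\le2r\ell+\ell^2\le2\,(1+r)\,\ell^2$.
\end{proof}

For $0<\delta\le\frac12$, let $\gamma_\delta$ be the Hankel contour
which runs from $+\infty$ to $\delta$ along the real axis (with $\arg w=0$),
goes once counterclockwise around the circle $|w|=\delta$,
and returns to $+\infty$ along the real axis (with $\arg w=2\pi$).

\begin{lemma}\label{Cauchy}
For $t\ne0$, the operator $e^{it\Delta}$ has an integral kernel $s_t(d(x,x'))$
and, for every $0<\delta\le\frac12$,
\begin{equation}\label{contour}
s_t(r)=\const\,\frac{e^{-i\rho^2t+ir^2/4t}}{(it)^{1/2}\,(\cosh r)^\rho}
\int_{\gamma_\delta}\bigl(e^{\,i\Phi_r(w)/4t}-1\bigr)\,\frac{dw}{w^{\rho+1}}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau>0$ and $G=e^{-\Phi_r/4\tau}$.
Along the positive axis, $G$ and its derivatives decay faster than any power of $w$.
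We claim that
\begin{equation*}
\int_{\gamma_\delta}G(w)\,\frac{dw}{w^{\rho+1}}=\const\,D^\rho G(0)\,.
\end{equation*}
If $\rho$ is an integer, the two half--lines cancel and this is Cauchy's formula.
If $\rho=m-\frac12$, then $m$ integrations by parts turn the left hand side into
$\const\int_{\gamma_\delta}G^{(m)}(w)\,w^{-1/2}\,dw$.
Shrinking the circle, we see that the last integral equals
$-2\int_0^\infty G^{(m)}(w)\,w^{-1/2}\,dw$, which proves the claim.
Moreover $\int_{\gamma_\delta}w^{-\rho-1}dw=0$, since $\rho>0$.
After the substitution $\zeta=(1+w)\cosh r$, formula \eqref{heat} thus becomes
\begin{equation*}
h_\tau(r)=\const\,\frac{e^{-\rho^2\tau-r^2/4\tau}}{\tau^{1/2}\,(\cosh r)^\rho}
\int_{\gamma_\delta}\bigl(e^{-\Phi_r(w)/4\tau}-1\bigr)\,\frac{dw}{w^{\rho+1}}\,.
\end{equation*}
Take this as the definition of $h_\tau$ when $\Re\tau\ge0$ and $\tau\ne0$.
On the half--lines we have $|e^{-\Phi_r/4\tau}|\le1$.
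Hence $h_\tau(r)$ is continuous in $(\tau,r)$, and holomorphic in $\tau$ for $\Re\tau>0$.
For $f,g\in C_c(\Hn)$, the spectral theorem shows that
$\langle e^{\tau\Delta}f,g\rangle$ is likewise continuous for $\Re\tau\ge0$
and holomorphic for $\Re\tau>0$.
Therefore the identity
\begin{equation*}
\langle e^{\tau\Delta}f,g\rangle=\iint h_\tau(d(x,x'))\,f(x')\,\overline{g(x)}\,dx'\,dx
\end{equation*}
extends from $\tau>0$ to $\tau=it$.
\end{proof}

\begin{prop}\label{kernel}
For all $t\ne0$ and $r\ge0$,
\begin{equation}\label{pointwise}
|s_t(r)|\le C\,e^{-\rho r}
\begin{cases}
\,|t|^{-3/2}\,(1+r)&\text{if \ }|t|\ge1+r\,,\\
\,|t|^{-n/2}\,(1+r)^\rho&\text{if \ }|t|\le1+r\,.
\end{cases}
\end{equation}
\end{prop}

\begin{remark}
This is the bound of \cite[Proposition 3.1]{AP}.
The proof below applies without change to $h_\tau$ with $\Re\tau\ge0$.
It then gives \eqref{pointwise} with $|\tau|$ in place of $|t|$
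and with the additional factor $|e^{-\rho^2\tau-r^2/4\tau}|$.
One recovers in this way the heat kernel upper bound of \cite{DM}
and, on $\Hn$, its complex time version in \cite{APV}.
\end{remark}

\begin{proof}
Set $\lambda=\frac{1+r}{|t|}$ and $E=e^{\,i\Phi_r/4t}-1$,
and choose $\delta=\frac12\min\{1,\frac1\lambda\}$ in \eqref{contour}.
We must show that $\int_{\gamma_\delta}|E|\,|w|^{-\rho-1}|dw|$
is $\mathrm{O}(\lambda^\rho)$ if $\lambda\ge1$ and $\mathrm{O}(\lambda)$ if $\lambda\le1$.

On the circle, \eqref{phase1} gives $|\Phi_r/4t|\le\lambda\delta\le\frac12$,
hence $|E|\le2\lambda\delta\le1$.
On the half--lines $\Phi_r$ is real, hence $|E|\le\min\{2,\Phi_r/4|t|\}$.

If $\lambda\ge1$, we use $|E|\le2$ on the whole contour
and get the bound $C\,\delta^{-\rho}=C\,(2\lambda)^\rho$.
If $\lambda\le1$, then $\delta=\frac12$.
In this case $|E|\le\lambda$ on the circle
and, by \eqref{phase2}, $|E|\le\lambda\log^2(2+2w)$ on the half--lines.
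As $\rho>0$, we get the bound $C\lambda$.
\end{proof}

The next lemma converts the spatial decay of the kernel into mapping properties.

\begin{lemma}\label{Young}
Let $2\le q,\tilde q\le\infty$ and $\sigma>2\rho\max\{\frac1q,\frac1{\tilde q}\}$.
Then the operator
\begin{equation*}
Kf(x)=\int_{\Hn}\bigl(\cosh d(x,x')\bigr)^{-\sigma}f(x')\,dx'
\end{equation*}
is bounded from $L^{\tilde q'}(\Hn)$ to $L^q(\Hn)$.
\end{lemma}

\begin{proof}
Define $b\in[1,\infty]$ by $\frac1b=\frac1q+\frac1{\tilde q}$.
Young's inequality gives $L^b*L^{\tilde q'}\subset L^q$, both on $\R^{n-1}$ and on $\R$.
By \eqref{distance}, for fixed $a$ and $a'$, the kernel of $K$ is a function of $v-v'$.
After a dilation, its norm in $L^b(\R^{n-1})$ is seen to be
\begin{equation*}
C\,e^{\rho(a+a')/b}\,\bigl(\cosh(a-a')\bigr)^{\rho/b-\sigma},
\end{equation*}
where $C=2^{\rho/b}\,\|(1+|v|^2)^{-\sigma}\|_{L^b}$ is finite because $\sigma>\rho/b$.
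Set
\begin{equation*}
\phi(a)=e^{-2\rho a/\tilde q'}\,\|f(\cdot,a)\|_{L^{\tilde q'}(\R^{n-1})}\,,
\qquad
\chi(a)=e^{-2\rho a/q}\,\|Kf(\cdot,a)\|_{L^q(\R^{n-1})}\,,
\end{equation*}
so that $\|\phi\|_{L^{\tilde q'}(\R)}=\|f\|_{L^{\tilde q'}(\Hn)}$
and $\|\chi\|_{L^q(\R)}=\|Kf\|_{L^q(\Hn)}$.
Minkowski's inequality in $a'$ and Young's inequality on $\R^{n-1}$ yield
\begin{equation*}
\chi\le C\,k*\phi\,,\qquad\text{where}\quad
k(a)=e^{\rho\,(\frac1{\tilde q}-\frac1q)\,a}\,(\cosh a)^{\rho/b-\sigma}.
\end{equation*}
The function $k$ decays exponentially, since
$\frac\rho b+\rho\,|\frac1{\tilde q}-\frac1q|=2\rho\max\{\frac1q,\frac1{\tilde q}\}<\sigma$.
Thus $k\in L^b(\R)$, and Young's inequality on $\R$ concludes the proof.
\end{proof}

\begin{theorem}\label{dispersive}
For all $q,\tilde q\in(2,\infty]$, there is a constant $C$ such that
\begin{equation*}
\|e^{it\Delta}\|_{L^{\tilde q'}\to L^q}\le C
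\begin{cases}
\,|t|^{-n\max\{\frac12-\frac1q,\frac12-\frac1{\tilde q}\}}&\text{if \ }0<|t|<1\,,\\
\,|t|^{-3/2}&\text{if \ }|t|\ge1\,.
\end{cases}
\end{equation*}
\end{theorem}

\begin{proof}
Let $\omega(t)=|t|^{-n/2}$ for $0<|t|<1$ and $\omega(t)=|t|^{-3/2}$ for $|t|\ge1$.
Since $|t|^{-n/2}\le(1+r)\,|t|^{-3/2}$ when $1\le|t|\le1+r$,
Proposition \ref{kernel} implies
\begin{equation*}
|s_t(r)|\le C_\sigma\,\omega(t)\,(\cosh r)^{-\sigma}\qquad\forall\;\sigma<\rho\,.
\end{equation*}
As $q,\tilde q>2$, Lemma \ref{Young} applies for some $\sigma<\rho$. Hence
\begin{equation}\label{omega}
\|e^{it\Delta}\|_{L^{\tilde q'}\to L^q}\le C_{q,\tilde q}\;\omega(t)
\qquad\forall\;q,\tilde q\in(2,\infty]\,,
\end{equation}
which settles the case $|t|\ge1$.

For $0<|t|<1$, set $\theta=2\max\{\frac12-\frac1q,\frac12-\frac1{\tilde q}\}\in(0,1]$
and define $q_1,\tilde q_1\in(2,\infty]$ by
\begin{equation*}\textstyle
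\frac12-\frac1q=\theta\,\bigl(\frac12-\frac1{q_1}\bigr)\,,\qquad
\frac12-\frac1{\tilde q}=\theta\,\bigl(\frac12-\frac1{\tilde q_1}\bigr)\,.
\end{equation*}
Apply the Riesz--Thorin theorem to the unitarity of $e^{it\Delta}$ on $L^2$
and to \eqref{omega} for the pair $(q_1,\tilde q_1)$.
This gives the required bound $C\,|t|^{-n\theta/2}$.
\end{proof}

We come to the inhomogeneous problem \eqref{LS}. In terms of the retarded operator
\begin{equation*}
RF(t)=\int_{-\infty}^te^{i(t-s)\Delta}F(s)\,ds\,,
\end{equation*}
Duhamel's formula takes the form
\begin{equation}\label{Duhamel}
u(t)=e^{it\Delta}\bigl(f+i\,RF(0)\bigr)-i\,RF(t)\qquad\forall\;t\in\R\,.
\end{equation}

\begin{theorem}\label{Strichartz}
For any two admissible pairs $(p,q)$ and $(\tilde p,\tilde q)$,
there is a constant $C$ such that the solution to \eqref{LS} satisfies
\begin{equation*}
\|u\|_{L^p(\R;L^q)}\le C\,\bigl\{\|f\|_{L^2}+\|F\|_{L^{\tilde p'}(\R;L^{\tilde q'})}\bigr\}\,.
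\end{equation*}
\end{theorem}

\begin{remark}
The endpoint $(2,\frac{2n}{n-2})$ is included when $n\ge3$,
and the two pairs may be chosen independently of each other.
\end{remark}

\begin{proof}
By density we may assume that $F\in C_c(\R\times\Hn)$.
In view of \eqref{Duhamel}, it is enough to prove, for all admissible pairs, that
\begin{equation}\label{goal}
\|e^{it\Delta}f\|_{L_t^pL_x^q}\le C\,\|f\|_{L^2}
\qquad\text{and}\qquad
\|RF\|_{L_t^pL_x^q}\le C\,\|F\|_{L_t^{\tilde p'}L_x^{\tilde q'}}\,.
\end{equation}
Indeed, the second estimate with $(p,q)=(\infty,2)$ controls $\|RF(0)\|_{L^2}$.

Suppose first that both pairs satisfy \eqref{triangle}.
For $j\in\mathbb{Z}$, let $I_j=[j,j+1)$ and $F_j=\mathbf{1}_{I_j}F$. We claim that
\begin{equation}\label{blocks}
\|RF_k\|_{L^p(I_j;L^q)}\le C\,(1+|j-k|)^{-\frac32}\,\|F\|_{L^{\tilde p'}(I_k;L^{\tilde q'})}\,.
\end{equation}
If $|j-k|\ge2$, this follows from Theorem \ref{dispersive} and H\"older's inequality,
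since $|t-s|\ge|j-k|-1\ge1$ for $t\in I_j$ and $s\in I_k$.
If $|j-k|\le1$, we may translate time so that $k=0$.
By Theorem \ref{dispersive} with $q=\tilde q=\infty$,
the family $U(t)=\mathbf{1}_{[-1,2]}(t)\,e^{it\Delta}$
satisfies the hypotheses of Theorem \ref{KeelTao}.
We obtain \eqref{blocks} with $p,\tilde p$ replaced by the exponents $p_0,\tilde p_0$ defined by
$\frac2{p_0}+\frac nq=\frac2{\tilde p_0}+\frac n{\tilde q}=\frac n2$.
As $p\le p_0$ and $\tilde p\le\tilde p_0$,
H\"older's inequality in time gives \eqref{blocks} itself.
Now sum over $k$ and take the $\ell^p$ norm in $j$.
The sequence $(1+|j|)^{-3/2}$ is summable and $\tilde p'\le2\le p$,
so Young's inequality on $\mathbb{Z}$ yields the second estimate in \eqref{goal}.

The remaining cases are formal consequences of this one.
If $(\tilde p,\tilde q)$ satisfies \eqref{triangle}, then
\begin{equation*}
\|RF(t)\|_{L^2}^2=2\Re\int_{-\infty}^t\langle RF(s),F(s)\rangle\,ds
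\le2\,\|RF\|_{L_t^{\tilde p}L_x^{\tilde q}}\,\|F\|_{L_t^{\tilde p'}L_x^{\tilde q'}}
\le C\,\|F\|_{L_t^{\tilde p'}L_x^{\tilde q'}}^2\,,
\end{equation*}
which is the case $(p,q)=(\infty,2)$.
For large $t$, the left hand side equals $\|\int_\R e^{-is\Delta}F(s)\,ds\|_{L^2}^2$.
By duality, the first estimate in \eqref{goal} holds for every pair satisfying \eqref{triangle},
and it holds for $(\infty,2)$ by unitarity.
Finally, when $(\tilde p,\tilde q)=(\infty,2)$,
the second estimate follows from the first by Minkowski's inequality.
\end{proof}

\end{document}
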